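# Exact quantum-fluctuation corrections in a Bardeen-Cooper-Schrieffer polariton condensate at ultrastrong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian pair fluctuation (GPF) theory predicts a wide window for a Bardeen-Cooper-Schrieffer (BCS) polariton condensate in an equilibrium microcavity, but its error is not controlled. For the same short-range electron-hole-photon model, in the limit of light photons, we prove an expansion of the exact ground-state pressure to second order in $1/L$. Here $L$ is the logarithm of the factor by which light enhances the pair binding energy. The expansion holds across the crossover at ultrastrong coupling, and at high density for any coupling. It determines the carrier numbers and the boundaries of the BCS polariton window, including their leading shift by quantum fluctuations. GPF theory is exact at first order and fails at second order. The photons previously counted as non-condensed belong to the coherent field.

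---

Photons in a semiconductor microcavity hybridize with electron-hole pairs, and the resulting polaritons undergo Bose-Einstein condensation (BEC) [1,2]. When the pairs begin to overlap, the condensate is expected to turn into a BCS state held together largely by the cavity field. How many photons and pairs such a state contains is a basic question about this BEC-BCS crossover.

Keeling *et al.* studied the crossover for localized excitons [3]. Kamide and Ogawa [4] and Byrnes *et al.* [5] treated mobile carriers with BCS wave functions, and Goodman *et al.* gave the analytic mean-field equation of state for a contact attraction [6]. Hu and Liu went beyond mean-field with GPF theory [7]. They found a wide BCS polariton window between the lines of 10% and 90% photon fraction, and a sizable density of non-condensed photons. The dilute limit of that theory was examined in Ref. [8]. Exact results are available for two polaritons, from the four-body calculation of Li *et al.* [9], and for stability without photons, from the work of Goto [10]. To our knowledge, no result beyond mean-field has had a controlled error in the polariton condensate at finite density.

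Here we supply one. Light raises the pair binding energy from $E_B$ to $Y=E_Be^{L}$, and the residual interaction between quasi-particles has strength $1/L$. We expand in this parameter and bound the remainder from both sides, uniformly in the area and the ultraviolet cutoff.

There are three main findings. First, the exact pressure is given by Eq. (4). Second, fluctuations multiply the photon and pair densities by the same factor $1+2/L$, which fixes the phase boundaries, Eq. (7). Third, GPF theory errs at order $L^{-2}$, with opposite signs on the two sides of the crossover. The proof of Eq. (4) is in the Supplemental Material (SM) below.

*Electron-hole-photon model.* With $\hbar=1$, the Hamiltonian of Ref. [7] can be written as

$$
\mathcal H=\sum_{\mathbf k\sigma}\xi_k c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}-t_0\int d^2x\,(\Pi+\lambda\phi)^\dagger(\Pi+\lambda\phi)+\sum_{\mathbf q}\Big(\omega+\frac{q^2}{2m_{\rm ph}}\Big)\phi^\dagger_{\mathbf q}\phi_{\mathbf q}. \tag{1}
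$$

Here $\Pi=\psi_h\psi_e$ is the local pair operator, $\xi_k=\epsilon_k-\mu/2$, $\epsilon_k=k^2/2m$ and $\omega=\delta-\mu>0$. We regularize on a periodic square lattice of spacing $a$ and area $\mathcal S$, and write $\int_k=\mathcal S^{-1}\sum_{\mathbf k}$. The couplings are fixed by

$$
t_0^{-1}=\int_k\frac1{2\epsilon_k+E_B},\qquad \lambda^2=\nu\Lambda,\qquad \nu=\frac m{4\pi},\qquad \Lambda=\frac{\Omega^2}{E_B},
$$

where $\Omega$ is the Rabi coupling. Our $\lambda$ and $\delta$ are $g/u$ and $\delta-g^2/u$ of Ref. [7].

The pressure $P$ is minus the ground-state energy per area. We take the limits $\mathcal S\to\infty$, $m_{\rm ph}\to0$ and $a\to0$, in this order. The second is motivated by $m_{\rm ph}/m\approx4\times10^{-4}$. For the third, all estimates hold for both the upper and the lower limit.

In these variables the mean-field solution [6,7] is

$$
L=\frac{\Lambda}{\delta-\mu},\quad Y=E_Be^L,\quad \Delta^2=Y(Y+\mu),\quad n_{\rm eh}=\nu(Y+\mu),\quad P_{\rm MF}=\frac{n_{\rm eh}^2}{2\nu}. \tag{2}
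$$

As usual, $E_k=(\xi_k^2+\Delta^2)^{1/2}$ and $v_k^2=1-u_k^2=(1-\xi_k/E_k)/2$. The ratio $\mu/Y$ runs from $-1$ in the dilute limit to $+\infty$ in the degenerate limit.

*Exact equation of state.* Put $\mathbf k_2=-\mathbf k_1-\mathbf k_3-\mathbf k_4$ and $\Sigma=E_1+E_2+E_3+E_4$. Define two continuous functions $j$ and $w$ of $\mu/Y$ by the convergent integrals

$$
\begin{aligned}
\nu n_{\rm eh}^2\,j&=\int_{3,4}v_3^2v_4^2\int_1\Big[\frac{u_1^2u_2^2}{\Sigma}-\frac1{2E_1}\Big]+\int_{1,3,4}\frac{\prod_iu_iv_i}{\Sigma},\\
\nu n_{\rm eh}^2\,w&=\int_{1,3,4}\frac{u_1^2v_2^2\,u_3v_3\,u_4v_4}{\Sigma}.
\end{aligned}\tag{3}
$$

**Theorem.** *As $L\to\infty$, uniformly for $\mu/Y$ in any compact subset of $(-1,\infty)$,*

$$
P=P_{\rm MF}\Big[1+\frac2L+\frac{4+2j-4w}{L^2}+o(L^{-2})\Big]. \tag{4}
$$

Large $L$ is reached in two ways. One is $\Omega\gg E_B$, discussed below. The other is high density at any fixed $\Omega$ and $\delta$, where $\mu\uparrow\delta$ and $\mu/Y\to0$.

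*Carriers and phase boundaries.* The exact pair density is $n_X=\partial P/\partial\mu$ at fixed $\omega$, and the photon density is $n_{\rm ph}=-\partial P/\partial\omega$. Since $P$ is convex in each variable, both densities lie between one-sided difference quotients. Take steps $\zeta Y/L$ in $\mu$ and $\zeta/L$ in $L$. By Eq. (4) and the continuity of $j$ and $w$, the relative error is $O(\zeta/L)+o(1/L)/\zeta$. Letting $\zeta\to0$ after $L\to\infty$ gives

$$
n_X=n_{\rm eh}\Big[1+\frac2L+o(L^{-1})\Big],\qquad \frac{n_{\rm ph}}{n_X}=\frac{YL^2}{\Lambda}\big[1+o(L^{-1})\big]. \tag{5}
$$

The second-order accuracy of Eq. (4) is needed to obtain these first-order terms.

The 10% and 90% lines correspond to $n_{\rm ph}/n_X=\kappa$ with $\kappa=1/9$ and $9$. Define

$$
Y_\kappa L_\kappa^2=\kappa\Lambda,\qquad Y_\kappa=E_Be^{L_\kappa},\qquad \delta_\kappa=\Lambda/L_\kappa-Y_\kappa . \tag{6}
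$$

On such a line Eq. (5) forces $L=L_\kappa+o(1/L)$, and hence $Y+\mu=\delta-\delta_\kappa+o(Y/L)$. The boundary therefore lies at the total density

$$
n_{\rm tot}=(1+\kappa)\,\nu\,(\delta-\delta_\kappa)\Big[1+\frac2{L_\kappa}+o(L_\kappa^{-1})\Big]. \tag{7}
$$

This holds as $\Omega/E_B\to\infty$, for $(\delta-\delta_\kappa)/Y_\kappa$ in compact subsets of $(0,\infty)$. To this order the boundaries are straight lines, and fluctuations raise their slopes by the factor $1+2/L_\kappa$.

From Eq. (6), $Y_\kappa\simeq\kappa Y_1$ and $\delta_\kappa=\Lambda/L_1-Y_1(\kappa+\ln\kappa)+O(Y_1/L_1)$. Both lines thus fall in one range of detunings of width of order $Y_1$. The theorem covers all three regions of the phase diagram there, away from zero density.

The BCS polariton window therefore exists in the exact solution, but two of its reported features need revision.

(i) Reference [7] characterizes the window by an excess pair density $n_X-n_{\rm eh}$ comparable to $n_{\rm eh}$. By Eq. (5) their ratio is $2/L$, which tends to zero while the window persists. The fermionic character shows instead in the electron distribution in the coherent field. It differs from $v_k^2$ by $O(n_{\rm eh}/L)$ in integrated absolute value (SM, Sec. V), so it is inverted for $\mu>0$.

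(ii) The photon density also exceeds its mean-field value by the fraction $2/L$, and Ref. [7] interprets this excess as non-condensed photons. However, at any coupling and fixed $a$, the photon distribution obeys (SM, Sec. I)

$$
\int_q q^2\,\langle\phi^\dagger_{\mathbf q}\phi_{\mathbf q}\rangle\le C\,m_{\rm ph}^{4/3}. \tag{8}
$$

The inverse healing length of the light scales as $m_{\rm ph}^{1/2}$. As $m_{\rm ph}\to0$, the density of photons with momenta above any fixed fraction of it vanishes, while the excess stays finite. The excess is an increase of the coherent amplitude.

*Accuracy of GPF theory.* We expand the GPF potential of Ref. [7] in powers of $1/L$ at $m_{\rm ph}\to0$. The $v^2v^2$ part of its matrix element $M_{11}$ contributes

$$
\int_{3,4}v_3^2v_4^2\Big\{\nu L-\int_1\Big[\frac{u_1^2u_2^2}{\Sigma}-\frac1{2E_1}\Big]\Big\}^{-1}
$$

to the pressure. The term $M_{12}^2$ contributes the second integral in $j$, divided by $(\nu L)^2$. Hence $P_{\rm GPF}=P_{\rm MF}[1+2/L+2j/L^2+\dots]$, and at second order

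$$
P-P_{\rm GPF}=4(1-w)\,P_{\rm MF}/L^2 . \tag{9}
$$

The term $4$ is the self-consistent Hartree shift, and $-4w$ is the exchange of a single fermion between two pairs. GPF theory omits both, and they do not cancel in general, because (SM, Sec. VI)

$$
\liminf_{\mu/Y\to-1}w\ge\tfrac{13}4\zeta(3)-4\ln2\approx1.13,\qquad w\le\frac{\pi^2}{\sqrt{1+\mu/Y}} . \tag{10}
$$

GPF theory thus overestimates the pressure on the dilute side and underestimates it far on the degenerate side.

*Conclusions.* We have obtained the exact pressure of the BCS polariton condensate to second order in $1/L$, and its carrier numbers and phase boundaries to first order. The results are asymptotic. For $\Omega=0.8E_B$, the value used in Ref. [7], they control the high-density limit but not the region near the Mott density, where $L$ is not large. They assume equal carrier masses and a contact attraction. Equation (8) does not by itself establish long-range order at nonzero photon mass.

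---

## Supplemental Material

### I. Light photons

Let $H(z)$ be the first two terms of Eq. (1) with $\phi$ replaced by a number $z$, and let $-p(z)$ be its ground-state energy per area. A gauge transformation makes $z\ge0$. Put

$$
P_0=\max_z\,[\,p(z)-\omega z^2\,],
$$

and take $a$ small enough that $\omega>t_0\lambda^2$. A coherent trial state gives $P\ge P_0$.

For the converse we use a box argument of the Lebowitz-Penrose type [11]. Constants in this section may depend on $a$. Cut the lattice into squares of side $\ell$.

- Deleting the photon bonds between squares lowers the energy.
- Deleting the fermion bonds changes it by at most $C/\ell$ per area, whatever the value of $z$.
- In each square, the nonconstant photon modes have kinetic energy at least $c/(m_{\rm ph}\ell^2)$. Since $\Pi$ is bounded, completing the square removes them at a cost $Cm_{\rm ph}\ell^2$ per area.
- Replacing the constant mode by its upper coherent-state symbol [12] costs at most $\omega/\ell^2$ per area.

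The remaining energy per area is at least $-P_0-C/\ell$. With $\ell\sim m_{\rm ph}^{-1/3}$,

$$
0\le P-P_0\le Cm_{\rm ph}^{1/3}.
$$

Now use the ground state for mass $m_{\rm ph}$ as a trial state for mass $2m_{\rm ph}$. Its photon kinetic energy per area is at most $2[P(2m_{\rm ph})-P(m_{\rm ph})]\le Cm_{\rm ph}^{1/3}$, which is Eq. (8). It remains to evaluate $P_0$.

### II. Quasi-particles and an a priori bound

For $z>0$, fix $\Delta$ by $\lambda z=s\Delta$, where $s=t_0^{-1}-\chi$ and $\chi=\int_k1/2E_k$. In Secs. II–IV the symbols $u,v,E$ and $n=\int_kv_k^2$ refer to this $\Delta$. Writing $\Delta^2=Y'(Y'+\mu)$, we have, as $a\to0$,

$$
s=\nu\ln(Y'/E_B),\qquad n=\nu(Y'+\mu),\qquad \int_k\frac{(E-\xi)^2}{2E}=\frac{n^2}{2\nu}. \tag{S1}
$$

Let $b_{\mathbf k\sigma}$ be the Bogoliubov operators, with vacuum expectation $\langle\cdot\rangle_0$, and let $b_\sigma(h)=\mathcal S^{-1/2}\sum_{\mathbf k}h_kb_{\mathbf k\sigma}$. Put $U_\sigma(x)=b_\sigma(ue^{ikx})$ and $V_\sigma(x)=b_\sigma(ve^{ikx})$. Then $\psi_e=U_e+V_h^\dagger$, $\psi_h=U_h-V_e^\dagger$, and

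$$
Q\equiv\Pi-\chi\Delta=A+N+D^\dagger,\qquad A=U_hU_e,\quad N=-\sum_\sigma V_\sigma^\dagger U_\sigma,\quad D=V_eV_h .
$$

Since $t_0(\Pi+\lambda z)=t_0Q+\Delta$, we have exactly

$$
p(z)=\int_k\frac{(E-\xi)^2}{2E}+s\Delta^2+f(s). \tag{S2}
$$

Here $-f(s)$ is the ground-state energy per area of

$$
H_0-t\int d^2x\,Q^\dagger Q,\qquad H_0=\sum_{\mathbf k\sigma}E_kb^\dagger_{\mathbf k\sigma}b_{\mathbf k\sigma},\qquad t^{-1}=\chi+s .
$$

We now treat $s$ as a free variable at fixed $\Delta$. Let $\Psi$ be a ground state of definite momentum. Fields without an argument are taken at $x=0$, and energies are per area. Define

$$
R=tQ,\quad X=\|R\Psi\|,\quad \rho_{k\sigma}=\langle b_{\mathbf k\sigma}^\dagger b_{\mathbf k\sigma}\rangle,\quad \rho=\sum_\sigma\int_k\Big(\frac{E_k}{E_{\min}}\Big)^{1/2}\rho_{k\sigma}.
$$

Then $f\ge0$, $f(\infty)=0$, and $f'(s)=-X^2$ almost everywhere.

The next estimate views the state as a matrix. This idea is due to Lieb [13], and Goto used it for point interactions [10].

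**Lemma.** *For $0<\alpha<1$,*

$$
\|b_h(g)b_e(h)\Psi\|^2\le\int_k|h|^2\rho_{ke}^{\alpha}\;\int_k|g|^2\rho_{kh}^{1-\alpha}. \tag{S3}
$$

*Proof.* Represent $\Psi$ by a matrix $M$ between the two Fock spaces. The norm on the left is $\|b(h)Mb(g)^T\|_2$, where $\|\cdot\|_p$ is the Schatten norm. By the singular value decomposition and Hölder's inequality, it is at most

$$
\big\|b(h)|M^\dagger|^\alpha\big\|_{2/\alpha}\;\big\||M|^{1-\alpha}b(g)^T\big\|_{2/(1-\alpha)} .
$$

Consider the analytic family $b(h\rho_e^{(\alpha-\zeta)/2})|M^\dagger|^\zeta$, omitting empty modes and the kernel of $M^\dagger$. Put $c^2=\int_k|h|^2\rho_{ke}^\alpha$. On ${\rm Re}\,\zeta=0$ its operator norm is at most $c$, by the anticommutation relations. On ${\rm Re}\,\zeta=1$ its Hilbert-Schmidt norm equals $c$. The three-lines theorem for Schatten norms [14] then bounds its $2/\alpha$ norm at $\zeta=\alpha$ by $c$. The other factor is treated in the same way. ∎

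Taking $\alpha=1/2$ and applying Cauchy-Schwarz gives, for any weight $W_k>0$ on the support of $h$,

$$
\|b_h(h)b_e(h)\Psi\|^2\le\int_k\frac{|h|^4}{2W}\;\sum_\sigma\int_kW\rho_{k\sigma}. \tag{S4}
$$

Choose $h=u$ and $W=E-\frac12\sqrt{EE_{\min}}$. Then $\chi'=\int_k1/2W\le\chi+C\nu$, and

$$
\langle H_0\rangle\ge\tfrac12E_{\min}\rho+\|A\Psi\|^2/\chi'\ge\tfrac12E_{\min}\rho+2X\|A\Psi\|-\chi'X^2 .
$$

Also $\|D\|\le n$ and $\|N\Psi\|\le\sqrt{2n\rho}$, so $\|A\Psi\|\ge X/t-n-\sqrt{2n\rho}$. Insert these bounds in $-f=\langle H_0\rangle-X^2/t$, and use $2X\sqrt{2n\rho}\le E_{\min}\rho/4+8nX^2/E_{\min}$. The divergent $\chi$ cancels, leaving

$$
\tfrac14E_{\min}\rho+\tilde s\Big(X-\frac n{\tilde s}\Big)^2\le\frac{n^2}{\tilde s}-f,\qquad \tilde s=s-C\nu-\frac{8n}{E_{\min}}, \tag{S5}
$$

whenever $\tilde s>0$. In particular, $f\le n^2/\tilde s$.

### III. Lower bound on $f$

In Secs. III and IV we set $\nu=Y'=1$ and keep $\mu$ in a compact subset of $(-1,\infty)$. Then $E_k$ is comparable to $1+k^2$, and $v_k\lesssim1/E_k$. Implicit constants are independent of large $s$, large $\mathcal S$ and small $a$. Equation (S5) gives $X,\rho\lesssim1/s$. We use stationarity of the true ground state in place of a trial state.

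**Basic estimates.** A subscript $\tau$ means that each $b_{\mathbf k\sigma}$ is multiplied by $e^{-\tau E_k}$. Bounds that depend on $\tau$ carry a factor $e^{-c\tau}$, which we do not write. The contractions are $G_{uu}(x,\tau)=\int_ku^2e^{-\tau E+ikx}$, and likewise $G_{uv}$ and $G_{vv}$. We have

$$
\begin{gathered}
\|V_\tau\|\lesssim1,\qquad\|U_\tau\|\lesssim\tau^{-1/2},\qquad\|U_\tau\Psi\|,\ \|V_\tau\Psi\|\lesssim\sqrt\rho,\\
\|G_{uu}\|_1,\ \|xG_{uu}\|_2\lesssim1,\qquad\|G_{uu}\|_2\lesssim\tau^{-1/2},\\
\|G\|_1,\ \|G\|_2\lesssim1,\qquad\|G\|_\infty\lesssim1+|\ln\tau|\qquad(G=G_{uv},G_{vv}).
\end{gathered}\tag{S6}
$$

The norms of the $G$'s are taken in $x$. The $L^1$ bounds follow from $\|G\|_1\lesssim r\|G\|_2+\|x^2G\|_2/r$, Plancherel's theorem, $|\nabla E|^2\lesssim E$ and $|\nabla\nabla E|\lesssim1$. Take $r=1$ for $G_{uv}$ and $G_{vv}$, and $r=\max(a,\sqrt\tau)$ for $G_{uu}+G_{vv}$.

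The operator $U(0)$ has no uniform bound. For opposite species, however, Eq. (S3) with exponents $1/4$ and $3/4$ and Hölder's inequality give

$$
\|U_{\sigma,\tau}(x)U_{\bar\sigma}(0)\Psi\|^2\lesssim\tau^{-3/4}\rho^{1/4}\cdot\rho^{3/4}. \tag{S7}
$$

Let $C_\tau=\int d^2x\,K(x)M(x)A_\tau(x)$, where $M=1$ or $V_\tau$, $\|K\|_1\lesssim1$ and $\|K\|_2\lesssim1+|\ln\tau|$. For $\Phi=\Psi$ or $U_\sigma(0)\Psi$, we claim

$$
\|C_\tau\Phi\|\lesssim\tau^{-7/8}\sqrt\rho,\qquad\|C_\tau^\dagger\Phi\|\lesssim\tau^{-7/8}(\sqrt\rho+\|\Phi\|). \tag{S8}
$$

The first bound follows from Eqs. (S6) and (S7). For the second, normal order $A_\tau(x)A_\tau^\dagger(y)$ in $\|C_\tau^\dagger\Phi\|^2$. By Young's inequality, the contracted terms are at most a constant times

$$
\|K\|_2^2\big(\|G_{uu}\|_2^2+\|G_{uu}\|_1/\tau\big)\|\Phi\|^2 .
$$

The uncontracted term is controlled by

$$
\|A_\tau(x)M^\dagger(y)\Phi\|\lesssim\|A_\tau(x)\Phi\|+(1+|\ln\tau|)\tau^{-1/2}\|\Phi\| .
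$$

This proves Eq. (S8). Products with at most one $U_\tau$ obey the same bounds directly by Eq. (S6), even if $\|K\|_1\lesssim1+|\ln\tau|$. All these bounds are integrable in $\tau$.

**Stationarity.** Normal ordering gives

$$
\langle DQ\rangle=n^2+\langle F\rangle+O(\rho),\qquad F=DA-n(V_eU_h+U_eV_h).
$$

Let $B=\int d^2x\int_0^\infty d\tau\,F_\tau(x)$, so that $[B,H_0]=\int d^2x\,F$. The commutator of $B$ with the Hamiltonian has zero expectation in $\Psi$. Hence

$$
\langle F\rangle=\langle[B,Q^\dagger]R\rangle+\langle R^\dagger[B,Q]\rangle .
$$

Write $[B,Q^\dagger]=\chi D+Z$. Since $\langle DQ\rangle=(\chi+s)\langle DR\rangle$, we obtain

$$
s\langle DR\rangle=n^2+\langle ZR\rangle+\langle R^\dagger[B,Q]\rangle+O(\rho). \tag{S9}
$$

We expand the commutators by Wick's theorem, and call an operator covered by Eq. (S8) a *core*.

The only divergent term in $[B,Q^\dagger]$ is $\int d\tau\,d^2x\,G_{uu}^2D_\tau(x)$. It differs from $\chi D$ by a bounded operator. Indeed, $\int d\tau\,d^2x\,G_{uu}^2=\int_ku^4/2E=\chi+O(1)$, while

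$$
\|V_\tau(x)-V(0)\|\lesssim(\tau+x^2)^{1/4},\qquad\int d^2x\,G_{uu}^2(\tau+x^2)^{1/4}\lesssim\tau^{-3/4}.
$$

Every other term of $Z$ is the $\tau$ integral of a number, a core, $U^\dagger(0)\times$ core, or core $\times V(0)$. Similarly, $[B,Q]$ consists of a number $c_0=O(1)$ and of terms of the form core, $V^\dagger(0)\times$ core, or core $\times U(0)$. Equation (S8) therefore gives

$$
\|Z^\dagger\Psi\|\lesssim1,\qquad\|([B,Q]-c_0)\Psi\|\lesssim\sqrt\rho . \tag{S10}
$$

Next, normal order $ZD^\dagger$. The new contractions cost at most powers of $1+|\ln\tau|$. In each nonconstant term, let one remaining field act directly on $\Psi$, choosing a $U_\tau$ if there is one. Let $U^\dagger(0)$, if present, act to the left. At most one factor $\tau^{-1/2}$ is left, so

$$
\langle ZD^\dagger\rangle=J+O(\sqrt\rho),\qquad J=\langle ZD^\dagger\rangle_0=\langle BF^\dagger\rangle_0-\chi n^2 .
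$$

Because $DA=(V_eU_e)(V_hU_h)$,

$$
\langle BF^\dagger\rangle_0=\int_0^\infty d\tau\int d^2x\,(G_{uu}G_{vv}-G_{uv}^2)^2+4n^2\int_k\frac{u^2v^2}{2E}.
$$

Restoring units, and using $dv^2/d\xi=-2u^2v^2/E$, we find as $a\to0$

$$
J=\nu n^2(j-2w+2v_0^2),\qquad v_0^2=\frac{Y'+\mu}{2Y'+\mu}. \tag{S11}
$$

**First pass.** Equations (S9) and (S10) give $s\langle DR\rangle=n^2+O(1/s)$. Since $X\ge|\langle DR\rangle|/n$, integrating $f'=-X^2$ from infinity yields $f\ge n^2/s-O(s^{-2})$. Equation (S5) then improves to

$$
\rho\lesssim s^{-2},\qquad X=n/s+O(s^{-3/2}). \tag{S12}
$$

Expanding the square, $\|(R-D^\dagger/s)\Psi\|^2\lesssim s^{-5/2}$.

**Second pass.** We can now replace $R\Psi$ by $D^\dagger\Psi/s$ on the right of Eq. (S9), with error $O(s^{-5/4})$. Since $\langle D\rangle=O(\sqrt\rho)$, this gives $s\langle DR\rangle=n^2+J/s+O(s^{-5/4})$. Thus $X^2\ge n^2/s^2+2J/s^3-O(s^{-13/4})$, and

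$$
f\ge\frac{n^2}s+\frac J{s^2}-O(s^{-9/4}). \tag{S13}
$$

### IV. Upper bound on $f$

Let $g\in[0,1]$ be a smooth function of $k^2/K$, equal to 1 for $k^2<K$ and to 0 for $k^2>2K$. Put

$$
\gamma=1-(1-g)^2,\qquad\chi_<=\int_k\frac{\gamma}{2E},\qquad A_>=b_h\big(u(1-g)\big)\,b_e\big(u(1-g)\big).
$$

Let $H_0^\gamma$ be $H_0$ with $E$ replaced by $\gamma E$. Equation (S4) gives $\langle H_0-H_0^\gamma\rangle\ge\|A_>\Psi\|^2/(\chi-\chi_<)$. Use the triangle inequality in $\|Q\Psi\|$ and minimize over $\|A_>\Psi\|$. This gives

$$
-f\ge\langle H_0^\gamma\rangle-\frac{\|(Q-A_>)\Psi\|^2}{s+\chi_<}.
$$

The operator $A-A_>=b_h(ug)b_e(u)+b_h(u(1-g))b_e(ug)$ has a low-momentum factor in each term, so $\|(A-A_>)\Psi\|\lesssim\sqrt{K\rho}$. With $F_<=F-DA_>$ and Eq. (S12),

$$
-f\ge-\frac{n^2}s+\frac{n^2\chi_<}{s^2}+\langle H_0^\gamma\rangle-\frac2s{\rm Re}\langle F_<\rangle-O_K(s^{-3}). \tag{S14}
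$$

We make two further replacements.

1. Replace $H_0^\gamma$ by $\tilde H_0$, with dispersion $\tilde E=\gamma E+\theta\sqrt E$ and $\theta>0$. By Eq. (S12), this costs $C\theta/s^2$.
2. Cut off every field in $F_<$ smoothly at $k^2\sim K'\gg K$, obtaining $F'$. A discarded $V$ has norm $\lesssim K'^{-1/2}$, and a discarded $U$ acting on $\Psi$ has norm $\lesssim K'^{-1/4}\sqrt\rho$. The cost is $C_KK'^{-1/4}/s^2$.

Now we complete a square with cubic operators, a device used by Giacomelli *et al.* for the repulsive Fermi gas [15]. Define the annihilation polynomial $\tilde B$ by $[\tilde B,\tilde H_0]=\int d^2x\,F'$, and put $T_{\mathbf k\sigma}=[b_{\mathbf k\sigma},\tilde B^\dagger]$. Then $\sum\tilde E\,T^\dagger b=\int d^2x\,F'$. Positivity of $\sum\tilde E\,(b-T/s)^\dagger(b-T/s)$ gives

$$
\langle\tilde H_0\rangle-\frac2s{\rm Re}\langle F'\rangle\ge-\frac1{s^2}\sum_\sigma\int_k\tilde E\,\langle T^\dagger T\rangle .
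$$

All momentum kernels here are smooth and compactly supported. In position space the last sum is therefore an absolutely convergent integral of products of bounded fields. After normal ordering it equals its vacuum value $\langle\tilde BF'^\dagger\rangle_0$, up to $O_{K,K',\theta}(\sqrt\rho)$.

Let $a\to0$, then $s\to\infty$, then $K'\to\infty$. We obtain

$$
\limsup s^2\,(f-n^2/s)\le\mathcal E_{K,\theta}-n^2\chi_<+C\theta . \tag{S15}
$$

Here $\mathcal E_{K,\theta}$ consists of the same momentum integrals as $\langle BF^\dagger\rangle_0$, with two changes. The denominators contain $\tilde E$, and the integrands carry weights in $[0,1]$ that tend to 1 as $K\to\infty$.

Since $\tilde E\ge\theta\sqrt E$, dominated convergence applies to all these integrals except the one containing $u_1^2u_2^2v_3^2v_4^2$. Combined with $-n^2\chi_<$, that one is $\int_{3,4}v_3^2v_4^2\,I$, where

$$
I=\int_1\Big[\frac{u_1^2u_2^2\,(g_1+g_2-g_1g_2)^2}{\sum_i\tilde E_i}-\frac{\gamma_1}{2E_1}\Big].
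$$

Fix $\mathbf k_3$ and $\mathbf k_4$. In the shell $k_1^2\sim K$ both terms are $O(1/K)$. After rescaling $\mathbf k_1$ by $\sqrt K$, their difference times $K$ tends to zero pointwise, so the shell contributes nothing in the limit. Inside the shell $g_1=g_2=1$, and the integrand decays as $k_1^{-3}$.

Moreover, $|I|\lesssim\ln(2+k_3^2+k_4^2)$. For $k_3^2+k_4^2\gtrsim K$ this holds because each term is $O(\ln K)$, and otherwise it follows from the same splitting. This bound is integrable against $v_3^2v_4^2$.

Hence $\mathcal E_{K,\theta}-n^2\chi_<$ tends to $J$, evaluated with $E+\theta\sqrt E$ in the energy denominators. This tends to $J$ as $\theta\to0$. All limits are uniform for $\mu$ in the compact set. Together with Eq. (S13),

$$
f=\frac{n^2}s+\frac J{s^2}+o(s^{-2}). \tag{S16}
$$

### V. The photon amplitude

Put $\eta=\ln(Y'/Y)$, so that $s=\nu(L+\eta)$. Equations (S1) and (S2), with $\omega/\lambda^2=1/\nu L$, give

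$$
p(z)-\omega z^2=\nu\Big[\frac{(Y'+\mu)^2}2-Y'(Y'+\mu)\,\eta\Big(1+\frac\eta L\Big)\Big]+f. \tag{S17}
$$

At $\eta=0$ this is at least $P_{\rm MF}$. We first show that every maximizer has $\eta\to0$. Write $\mu_+=\max(\mu,0)$, and note that $n/\nu E_{\min}\le(1+\mu_+/Y')^{1/2}$.

*Moderate fields.* For $Y'\ge YL^{-3/2}$, Eq. (S5) has $\tilde s\ge\nu L/2$ at large $L$, so $f\le2\nu(Y'+\mu)^2/L$. The term $-\eta^2/L$ in Eq. (S17) can be dropped for an upper bound. The rest of the bracket has derivative $-(2Y'+\mu)\eta$ with respect to $Y'$. Its only maximum is at $Y'=Y$, and it decreases like $-Y'^2\eta$ at large $Y'$.

*Small fields.* If values $Y'<YL^{-3/2}$ occur, we use that $p$ is even and convex, hence nondecreasing in $z\ge0$. Comparison with $Y'=YL^{-3/2}$ gives $p(z)\le\nu\mu_+^2/2+o(\nu Y^2)$, which is less than $P_{\rm MF}$.

*Large fields.* Here we must argue before taking $a\to0$. On the lattice $s$ increases with $\Delta$, while $n\lesssim\nu\Delta$ and $\int_k(E-\xi)^2/2E\lesssim\nu\Delta^2$. So $p-\omega z^2\le(C\nu+\nu L-s)\Delta^2$, which is negative once $Y'/Y$ exceeds a fixed constant.

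Near $\eta=0$ we insert Eq. (S16) in Eq. (S17) and obtain

$$
P_{\rm MF}+\frac{n_{\rm eh}^2}{\nu L}+\frac J{\nu^2L^2}+\nu Y\Big[\frac{2(Y+\mu)}L\,\eta-\frac{2Y+\mu}2\,\eta^2\Big]+\nu Y^2\,o(\eta^2+L^{-2}).
$$

The maximum lies at $\eta=2v_0^2/L+o(1/L)$, where the term with the bracket equals $2(1-v_0^2)\,n_{\rm eh}^2/\nu L^2$ to leading order. Adding Eq. (S11), the terms in $v_0^2$ cancel and Eq. (4) follows. ∎

The electron occupation in the ground state of $H(z)$ differs from $v_k^2$ by at most $\rho_{ke}+\rho_{-k,h}+2v_k\sqrt{\rho_{ke}}$. By Eq. (S12) and $\eta=O(1/L)$, the integrated deviation from the mean-field distribution is $O(n_{\rm eh}/L)$.

### VI. Bounds on $w$

In Eq. (3), use $u_1^2\le1$ and $\Sigma\ge E_3+E_4$, and integrate over $\mathbf k_2$. Extending $\xi=\Delta\sinh y$ to the whole real line gives

$$
w\le\frac{\nu\Delta}{n_{\rm eh}}\iint\frac{dy\,dy'}{\cosh y+\cosh y'}=\frac{\pi^2\nu\Delta}{n_{\rm eh}},
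$$

which is the second bound in Eq. (10).

As $\mu/Y\to-1$, we have $u\to1$, $2E_i/Y\to x_i=1+2\epsilon_i/Y$ and $v_i\simeq\Delta/Yx_i$. The angular average of $x_1$ is $x_2+x_3+x_4-2$. Fatou's lemma and Jensen's inequality give

$$
\liminf w\ge\iiint_1^\infty\frac{dx_2\,dx_3\,dx_4}{x_2^2x_3x_4(x_2+x_3+x_4-1)}=2\int_1^\infty dc\,\frac{\ln c}{1+c}\Big[\frac1c-\frac{\ln(1+c)}{c^2}\Big],
$$

with $c=x_3+x_4-1$. After the substitution $c\to1/c$, the two integrals are $\pi^2/12$ and $\pi^2/12+2\ln2-13\zeta(3)/8$. Twice their difference is the first bound in Eq. (10).
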